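\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathfrak m}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\title[The nerve of the minimal primes]{On the local cohomology modules
determined by the nerve of the minimal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Rings are assumed commutative and Noetherian. For a proper ideal $I$ of
a ring $R$ we write $\cd(R,I)=\max\{q\mid H^q_I(R)\ne0\}$.

In this introduction $(R,\m)$ is a complete regular local ring of
dimension $d$ that contains a field and has a separably closed residue
field $k$, and $E=H^d_\m(R)$. Let $I$ be an ideal whose minimal primes
$I_1,\dots,I_n$ have height at most $c$, where $0<c\le d-2$. Put
$$t=\left\lfloor\frac{d-2}{c}\right\rfloor\ge1 .$$
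The \emph{nerve} $\Delta(I)$ is the simplicial complex consisting of the
subsets $\sigma$ of $[n]=\{1,\dots,n\}$ for which $\sum_{i\in\sigma}I_i$
is not $\m$-primary. Since $tc<d$, it contains every subset with at most
$t$ elements. For a simplicial complex $\Delta$ we set
$b_j(\Delta)=\dim_k\tilde H_j(\Delta;k)$. Two results connect the nerve
with local cohomology.

\medskip

(i) By Faltings \cite[Korollar 2]{Fa}, $\cd(R,I)\le d-t$. By Lyubeznik
\cite[1.1]{L2}, $H^{d-t}_I(R)$ is a direct sum of $b_{t-1}(\Delta(I))$
copies of $E$. For prime ideals this is the vanishing theorem of Huneke
and Lyubeznik \cite[3.8]{HL}.

(ii) By Katzman, Lyubeznik and Zhang \cite[2.3]{KLZ}, if
$\cd(R,I)\le d-3$, then $b_0(\Delta(I))=b_1(\Delta(I))=0$.

\medskip

For Stanley--Reisner rings there are analogues of (ii) in all degrees
\cite[Section 3]{KLZ}, so it is natural to ask the following.

\medskip

\noindent{\bf Question.} {\it What else does $\Delta(I)$ determine about
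$\cd(R,I)$ and about the modules $H^{d-j}_I(R)$ with $j>t$?}

\medskip

We show that for every $t$ the nerve gives one more inequality, and that
after this the modules can be prescribed at will.

\begin{theorem}\label{main}
{\rm (a)} In the above notation, for every $R$-module $M$ there is a
surjection
$$H^{d-t-1}_I(M)\longrightarrow H^d_\m(M)^{\,b_t(\Delta(I))}.$$

{\rm (b)} Conversely, let $k$ be a separably closed field and let
$e>t\ge1$ be integers. Let $\Delta$ be a simplicial complex on $[n]$ that
contains every subset with at most $t$ elements and at least one subset
with $t+1$ elements. Let $w_t,\dots,w_e$ be non-negative integers such
that
$$w_t=b_{t-1}(\Delta)\qquad\text{and}\qquad w_{t+1}\ge b_t(\Delta).$$
Then there are integers $c,d$ with $\lfloor(d-2)/c\rfloor=t$ and distinct
primes $I_1,\dots,I_n$ of height $c$ in $R=k[[x_1,\dots,x_d]]$, with every
$R/I_i$ regular, such that $I=I_1\cap\dots\cap I_n$ satisfies
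$$\Delta(I)=\Delta\qquad\text{and}\qquad
H^{d-j}_I(R)\cong E^{w_j}\quad\text{for }t\le j\le e.$$
\end{theorem}

Part (a) extends (ii) to all $t$. It is a short deduction from
\cite[3.5]{L2}, by the argument that \cite{KLZ} uses for $t=1$. The
substance of the theorem is part (b). Together they say exactly when the
nerve determines the cohomological dimension.

\begin{corollary}\label{tri}
Fix $k$, integers $n>t\ge1$, and a simplicial complex $\Delta$ on $[n]$
containing every subset with at most $t$ elements. Consider all $R,I,c$
as above with $\lfloor(d-2)/c\rfloor=t$ and $\Delta(I)=\Delta$.

{\rm (a)} If $b_{t-1}(\Delta)\ne0$, then always $\cd(R,I)=d-t$.

{\rm (b)} If $b_{t-1}(\Delta)=0$ and $b_t(\Delta)\ne0$, then always
$\cd(R,I)=d-t-1$.

{\rm (c)} If $b_{t-1}(\Delta)=b_t(\Delta)=0$, then the values taken by
$d-\cd(R,I)$ are precisely the integers greater than $t$.
\end{corollary}

The proofs of (i) and (ii) rest on the Mayer--Vietoris spectral sequence
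\begin{equation}\label{MV}
E_1^{-p,q}=\bigoplus_{i_0<\dots<i_p}H^q_{I_{i_0}+\dots+I_{i_p}}(M)
\Longrightarrow H^{q-p}_{I_1\cap\dots\cap I_n}(M).
\end{equation}
\`Alvarez Montaner, Garc\'\i a L\'opez and Zarzuela \cite[1.2]{AGZ} proved
that it degenerates at $E_2$ for arrangements of linear subspaces when
$M$ is the polynomial ring; see \cite{ABZ,CHN} for later work on spectral
sequences of this type. Lyubeznik \cite[Section 2]{L2} asked whether it
always degenerates at $E_2$, at least when the ring is regular and $M$ is
the ring itself. Degeneration would make every homology group of the
nerve contribute to local cohomology, so Theorem \ref{main} gives a
negative answer. In fact degeneration can be postponed as long as the
number of ideals permits. Note that $d_r=0$ for $r\ge n$, because there
are only $n$ columns.

\begin{theorem}\label{late}
Let $k$ be any field, and consider \eqref{MV} with $M=A$, a polynomial
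ring over $k$.

{\rm (a)} For every $n\ge3$ there are $n$ radical complete intersection
ideals of height two for which $d_1,\dots,d_{n-1}$ are all non-zero.

{\rm (b)} For every $n\ge4$ there are $n$ primes of height two, with every
$A/I_i$ a polynomial ring, for which $d_1,\dots,d_{n-2}$ are all non-zero.
This is optimal: $d_{n-1}=0$ whenever the $I_i$ are pairwise incomparable
primes with regular quotients.

{\rm (c)} If $k$ is infinite, then for every $r\ge1$ there are $2r+2$
principal primes, with every $A/I_i$ a polynomial ring, for which
$d_s\ne0$ for some $s>r$.
\end{theorem}

Two side remarks made next to the question in \cite{L2} therefore need
amending. Three ideals do not guarantee degeneration at $E_2$, and neither
does the regularity of the rings $A/I_i$ without a condition on the sums
of the $I_i$. The theorems of \cite{L2} do not use these remarks.

Our results determine the limits of the combinatorial method. They do not
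improve the bounds in (i), and they say nothing about the harder problem
of whether these bounds hold for the number of defining equations.

\medskip

Section 2 treats truncations of \eqref{MV}, proves Theorem \ref{main}(a),
and computes the truncations for monomial ideals. Section 3 constructs the
simplicial complexes needed for Theorem \ref{main}(b). The remaining
proofs are in Section 4.

\section{Truncations of the Mayer--Vietoris spectral sequence}

Let $I_1,\dots,I_n$ be ideals of a ring $A$, let $I$ be their
intersection, and let $M$ be an $A$-module. For
$\emptyset\ne\sigma\subset[n]$ put $I_\sigma=\sum_{i\in\sigma}I_i$. If
$G^\bullet$ is an injective resolution of $M$, then \eqref{MV} is the
spectral sequence of the double complex
\begin{equation}\label{double}
T^{-p,q}=\bigoplus_{|\sigma|=p+1}\Gamma_{I_\sigma}(G^q),
\end{equation}
whose horizontal maps are alternating sums of inclusions. The total
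complex $T$ has cohomology $H^*_I(M)$ \cite[2.1]{L2}. We call
$T^{-p,\bullet}$ \emph{column $p$}. The differential $d_r$ goes from column
$p$ to column $p-r$ and raises the total degree by one. Inclusions
$I_i\subset J_i$ for all $i$ induce a morphism from the double complex of
the $J_i$ to that of the $I_i$.

For $t\ge1$ the columns $p<t$ form a subcomplex $T_{<t}$, and we get an
exact sequence
\begin{equation}\label{trunc}
0\to T_{<t}\to T\to T_{\ge t}\to0 .
\end{equation}
The quotient $T_{\ge t}$ depends only on the ideals $I_\sigma$ with
$|\sigma|>t$.

\medskip

\emph{Proof of Theorem \ref{main}(a).} We use two facts from \cite{L2},
valid in the setting of the Introduction. By \cite[2.5]{L2},
$$E_2^{-p,d}\cong\tilde H_{p-1}(\Delta(I);k)\otimes_kH^d_\m(M)$$
for every $p\ge0$. By \cite[3.5]{L2} and the remarks following it,
$$E_1^{-p,q}=0\quad\text{if }p<t\text{ and }q\ge d-t+p.$$
Also $E_1^{-p,q}=0$ for $q>d$.

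Let $r\ge2$. The differential $d_r$ entering $E_r^{-t-1,d}$ starts in a row
$q>d$, so it is zero. The one leaving $E_r^{-t-1,d}$ ends in column
$p=t+1-r<t$ and row $q=d-r+1=d-t+p$, so it is zero as well. Thus
$E_\infty^{-t-1,d}=E_2^{-t-1,d}$. In total degree $d-t-1$ the columns
$p>t+1$ vanish on the $E_1$ page. The filtration of the abutment comes from
the subcomplexes $T_{<p}$, so $E_\infty^{-t-1,d}$ is a quotient of
$H_I^{d-t-1}(M)$. \qed

\medskip

Next we compute $T_{\ge t}$ for monomial ideals. The link between their
local cohomology and simplicial homology is well known (see
\cite{Mu,AGZ}), but we need it at the level of complexes.

Fix a field $k$ and an integer $t\ge1$. For $\lambda\subset[n]$ let
$C_\bullet(\lambda)$ be the chain complex over $k$ of the full simplex on
$\lambda$, and put
$$B(\lambda)=C_t(\lambda)/\partial C_{t+1}(\lambda).$$
This is zero if $|\lambda|\le t$ and is $k$ if $|\lambda|=t+1$. An inclusion
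$\lambda\subset\lambda'$ induces a map $B(\lambda)\to B(\lambda')$.

Let $\mathcal K=(K_1,\dots,K_n)$ be a family of simplicial complexes on a
finite set. A simplicial complex always contains the empty face, but need
not contain every singleton. Put
$$K_\sigma=\bigcap_{i\in\sigma}K_i,\qquad
\lambda(F)=\{i\mid F\in K_i\}.$$
We call $\lambda(F)$ the \emph{label} of the set $F$. Labels grow when $F$
shrinks. Hence the simplicial boundary formula in $F$ defines a chain
complex $W(\mathcal K)$ with
$$W_j(\mathcal K)=\bigoplus_{|F|=j-t}B(\lambda(F)).$$

\begin{lemma}\label{invariance}
Let $K_i\subset K'_i$ for all $i$, and suppose that
$K_\sigma\subset K'_\sigma$ induces an isomorphism on reduced homology
whenever $|\sigma|>t$. Then $H_j(W(\mathcal K))\cong H_j(W(\mathcal K'))$
for all $j$.
\end{lemma}

\emph{Proof.} Form the double complex
$\bigoplus_{|\sigma|>t}\tilde C_\bullet(K_\sigma)$ of augmented chains,
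with alternating sums of inclusions as horizontal maps. For a fixed face
$F$ the horizontal complex is
$$\cdots\to C_{t+1}(\lambda(F))\to C_t(\lambda(F))\to0,$$
which resolves $B(\lambda(F))$. So, up to a shift, the total complex is
quasi-isomorphic to $W(\mathcal K)$. The same holds for $\mathcal K'$. The
map between the two double complexes is a quasi-isomorphism on each
column, hence on total complexes. \qed

\medskip

Let $A=k[x_1,\dots,x_d]$ and $\m=(x_1,\dots,x_d)$. For $F\subset[d]$ put
$$E_F=\bigotimes_{j\in F}k[x_j^{\pm1}]\ \otimes\
\bigotimes_{j\notin F}k[x_j^{\pm1}]/k[x_j],$$
the tensor products being over $k$. Thus $E_\emptyset=H^d_\m(A)$, and there
are natural surjections $E_F\to E_{F'}$ for $F'\subset F$. For a complex $K$
on $[d]$ let $J(K)$ be its Stanley--Reisner ideal, generated by the
monomials $x^F=\prod_{j\in F}x_j$ with $F\notin K$.

\begin{lemma}\label{model}
Let $\mathcal K$ be a family of complexes on $[d]$, and let
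$I_1,\dots,I_n$ be ideals of $A$ such that $I_\sigma=J(K_\sigma)$ whenever
$|\sigma|>t$. For $M=A$, the complex $T_{\ge t}$ is quasi-isomorphic to the
complex $D$ with
$$D^{d-j}=\bigoplus_{|F|=j-t}B(\lambda(F))\otimes_kE_F,$$
whose differential is given by the simplicial boundary formula and the
natural maps on both factors.
\end{lemma}

\emph{Proof.} The tensor product of the complexes
$k[x_j^{\pm1}]\to k[x_j^{\pm1}]/k[x_j]$ is a resolution $P^\bullet$ of $A$
with $P^q=\bigoplus_{|F|=d-q}E_F$. After multiplying the summands by
suitable signs, its differential is given by the simplicial boundary
formula.

If $F\in K$, then $E_F$ is a $J(K)$-torsion module. If $F\notin K$, then
$x^F\in J(K)$ acts bijectively on $E_F$, so $H^i_{J(K)}(E_F)=0$ for all
$i\ge0$. Thus the terms of $P^\bullet$ are $\Gamma_{J(K)}$-acyclic, and
$\Gamma_{J(K)}(P^\bullet)=\bigoplus_{F\in K}E_F$.

A morphism of resolutions $P^\bullet\to G^\bullet$ therefore induces a
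quasi-isomorphism on every column $p\ge t$ of \eqref{double}. So we may
compute $T_{\ge t}$ with $P^\bullet$ in place of $G^\bullet$. Row $q$ then
becomes the direct sum, over $|F|=d-q$, of the complexes
$C_{\ge t}(\lambda(F))\otimes_kE_F$. It resolves
$\bigoplus_{|F|=d-q}B(\lambda(F))\otimes_kE_F$, which sits in total degree
$q-t$. \qed

\section{A realization theorem for $W(\mathcal K)$}

The following theorem is the combinatorial counterpart of Theorem
\ref{main}(b). The idea is to recover the simplices of $\Delta$ from the
vertices of a graph, so that the higher homology of $\Delta$ never enters.

\begin{theorem}\label{realize}
Let $\Delta,t,e$ and $w_t,\dots,w_e$ be as in Theorem
{\rm \ref{main}(b)}. There is a family $\mathcal K=(K_1,\dots,K_n)$ of
complexes on a finite set $U$ with the following properties.

{\rm (1)} If $|\sigma|>t$, then $K_\sigma$ has a vertex if and only if
$\sigma\in\Delta$.

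{\rm (2)} $\dim_kH_j(W(\mathcal K))=w_j$ for $t\le j\le e$.

{\rm (3)} $U$ is partitioned into blocks of $e$ elements, and $\lambda(F)$
depends only on the set of blocks that $F$ meets.
\end{theorem}

\emph{Proof.} To give a family, it is enough to give a simplicial complex
and a label for each of its faces, so that the empty face has label $[n]$
and smaller faces have larger labels. Then $K_i$ consists of the faces
whose label contains $i$.

We start with a graph. It has a vertex $u_\tau$, with label $\tau$, for
every $\tau\in\Delta$ with $|\tau|\ge t+1$. It has an edge
$\{u_\sigma,u_\tau\}$, with label $\sigma$, whenever
$\sigma\subsetneq\tau$ and $|\sigma|=t+1$. Its complex $W$ is
$$\bigoplus_{\{u_\sigma,u_\tau\}}B(\sigma)
\xrightarrow{\ \beta\ }\bigoplus_\tau B(\tau)
\xrightarrow{\ \alpha\ }B([n]),$$
in degrees $t+2$, $t+1$ and $t$.

Dividing by the image of $\beta$ identifies, for each $t$-simplex $\sigma$
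of $\Delta$, the classes of $\sigma$ in the various $B(\tau)$. Hence
$$\operatorname{coker}\beta=C_t(\Delta)/\partial C_{t+1}(\Delta).$$
The boundary map identifies $B([n])$ with the space of reduced
$(t-1)$-cycles of the full simplex on $[n]$. This is also the space of
reduced $(t-1)$-cycles of $\Delta$, because $\Delta$ contains the whole
$(t-1)$-skeleton. Under these identifications $\alpha$ induces the boundary
map of $\Delta$. Therefore
\begin{equation}\label{low}
H_t(W)\cong\tilde H_{t-1}(\Delta;k),\qquad
H_{t+1}(W)\cong\tilde H_t(\Delta;k).
\end{equation}

Each edge contributes a one-dimensional summand to the source of $\beta$.
Choose a set of edges whose images form a basis of the image of $\beta$,
and delete all the other edges. Then \eqref{low} still holds, and $\beta$
has become injective. So now $H_j(W)=0$ for $j\ge t+2$.

Choose $\sigma_0\in\Delta$ with $|\sigma_0|=t+1$. For $i\ge0$ we may attach
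the boundary $S$ of an $(i+1)$-simplex by identifying one of its vertices
with $u_{\sigma_0}$, and give all the new faces the label $\sigma_0$. We
have $B(\sigma_0)=k$. The faces of $S$ of positive dimension, together
with the differences $u-u_{\sigma_0}$ for the new vertices $u$, span a
subcomplex of the new $W$ that is complementary to the old $W$. Its
homology is the reduced homology of $S$, placed so that it is $k$ in
degree $t+i+1$ and zero in all other degrees.

Attach $w_{t+1}-b_t(\Delta)$ spheres of dimension $0$, and $w_j$ spheres of
dimension $j-t-1$ for each $j$ with $t+2\le j\le e$. The resulting family
$\mathcal K^0$, with vertex set $U^0$, satisfies (2). It satisfies (1)
because the label of every vertex belongs to $\Delta$, and because
$u_\sigma$ is a vertex of $K^0_\sigma$ whenever $\sigma\in\Delta$ and
$|\sigma|>t$.

To obtain (3) we inflate the vertices, a standard operation on simplicial
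complexes (cf.\ \cite{BWW}). Let $U=U^0\times[e]$, let $\pi:U\to U^0$ be
the projection, and put
$$K_i=\{F\subset U\mid\pi(F)\in K^0_i\}.$$
The blocks are the fibers of $\pi$, and (1) and (3) are clear. Identify
$U^0$ with $U^0\times\{1\}$. If $F\in K_\sigma$, then
$F\cup\pi(F)\in K_\sigma$. So the linear homotopy from the identity to
$\pi$ is a deformation retraction of $K_\sigma$ onto $K^0_\sigma$. Now (2)
follows from Lemma \ref{invariance}. \qed

\section{The main results}

\emph{Proof of Theorem \ref{main}(b).} Let $\mathcal K$ and $U$ be given by
Theorem \ref{realize}, and let $m=|U|$. We use three groups of variables.
The first carries $\mathcal K$. The second makes the components smooth.
The third supplies linear subspaces in general position, as in the
examples of \cite{L1}. It adjusts the heights and removes the contribution
of the columns $p<t$.

Let $x=(x_u)_{u\in U}$. Choose $s\ge m$ large enough that for every $i$ the
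Stanley--Reisner ideal of $K_i$ in $k[x]$ has generators
$g_{i1},\dots,g_{is}$, where zero is allowed as a generator. Take $ns$
variables $y_{il}$, with $i\in[n]$ and $l\in[s]$. Choose an integer
$a>\max\{e,\,tns+2\}$ and take $(t+1)a$ variables $z_{hl}$, with
$0\le h\le t$ and $l\in[a]$. Let $A=k[x,y,z]$.

The field $k$ is infinite, so we can choose distinct
$\gamma_1,\dots,\gamma_n\in k$. Let $I_i\subset A$ be generated by
\begin{align*}
&y_{il}-g_{il}(x)&&(l\in[s]),\\
&y_{jl}&&(j\ne i,\ l\in[s]),\\
&z_{0l}+\gamma_iz_{1l}+\dots+\gamma_i^tz_{tl}&&(l\in[a]).
\end{align*}
These are distinct primes contained in the ideal $\m$ of the origin, and
each $A/I_i$ is a polynomial ring. The dimension of $A$ and the height of
each $I_i$ are
$$d=m+ns+(t+1)a,\qquad c=ns+a .$$
The integer $d-2-tc=c+(m-2-tns)$ is non-negative because $a>tns+2$. It is
less than $c$ because $s\ge m$. Hence $\lfloor(d-2)/c\rfloor=t$. Let
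$I=I_1\cap\dots\cap I_n$.

Suppose $1\le|\sigma|\le t$. The generators of $I_\sigma$ involve at most
$ta$ linear forms in the $(t+1)a$ variables $z$. After a linear change of
these variables, $I_\sigma$ is extended from a polynomial subring of
dimension $d-a$. So $V(I_\sigma)$ has positive dimension at the origin, and
$H^q_{I_\sigma}(A)=0$ for $q>d-a$. It follows that $H^q(T_{<t})=0$ for
$q>d-a$. Since $a>e$, the sequence \eqref{trunc} gives
\begin{equation}\label{first}
H^q_I(A)\cong H^q(T_{\ge t})\qquad\text{for }q\ge d-e.
\end{equation}

Suppose $|\sigma|>t$. By the Vandermonde determinant, $I_\sigma$ contains
all the $z_{hl}$. Since $|\sigma|\ge2$, it contains all the $y_{jl}$. Thus
$$I_\sigma=(y,z)+(g_{il}\mid i\in\sigma,\ l\in[s])=J(K_\sigma),$$
where we now view the $K_i$ as complexes on the set of all $d$ variables.
By \ref{realize}(1), this ideal is $\m$-primary exactly when
$\sigma\notin\Delta$. Moreover Lemma \ref{model} applies, so $T_{\ge t}$ is
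quasi-isomorphic to $D$.

The surjections $E_F\to E_\emptyset$ define a surjection of complexes of
$\mathbb Z^d$-graded $A$-modules
$$D\longrightarrow W(\mathcal K)\otimes_kE_\emptyset,$$
where $W_j(\mathcal K)$ is placed in cohomological degree $d-j$. Let $N$ be
the kernel. We claim that $H^q(N)=0$ for $q\ge d-e$.

For $\mu\in\mathbb Z^d$ let $S$ be the set of variables whose exponent in
$\mu$ is non-negative. The component $(E_F)_\mu$ is $k$ if $F\supset S$ and
is zero otherwise. Thus $N_\mu=0$ if $S=\emptyset$, while for
$S\ne\emptyset$ we have
$$N_\mu=\bigoplus_{F\supset S}B(\lambda(F)),$$
the summand of $F$ lying in degree $d-t-|F|$. There are three cases with
$S\ne\emptyset$.

If $S$ contains one of the variables $y$ or $z$, then all these labels are
empty and $N_\mu=0$.

If $S$ contains a whole block, then every $F$ that occurs has $|F|\ge e$.
So $N_\mu$ is concentrated in degrees at most $d-t-e<d-e$.

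In the remaining case some block meets $S$ and also contains an element
$u\notin S$. By \ref{realize}(3), $\lambda(F\cup\{u\})=\lambda(F)$ for all
$F\supset S$. Pairing each $F$ that does not contain $u$ with
$F\cup\{u\}$ exhibits $N_\mu$ as the mapping cone of an isomorphism. So
$N_\mu$ is exact. This proves the claim.

The claim, \eqref{first} and \ref{realize}(2) give isomorphisms of
$A$-modules
$$H^{d-j}_I(A)\cong H_j(W(\mathcal K))\otimes_kE_\emptyset
\cong H^d_\m(A)^{w_j}\qquad(t\le j\le e).$$
Let $R$ be the completion of $A$ at $\m$. The ideals $I_iR$ are distinct
primes of height $c$ with regular quotients. Our description of the
$I_\sigma$ shows that $\Delta(IR)=\Delta$. Local cohomology commutes with
the flat base change $A\to R$, so $H^{d-j}_{IR}(R)\cong E^{w_j}$. \qed

\medskip

\emph{Proof of Corollary \ref{tri}.} Part (a) is result (i) of the
Introduction. If $b_{t-1}(\Delta)=0$, the same result gives
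$\cd(R,I)\le d-t-1$. Together with Theorem \ref{main}(a), this proves (b).
It also shows that only values greater than $t$ can occur in (c).

In case (c) the complex $\Delta$ has a face with $t+1$ elements. Otherwise
the boundary of any $(t+1)$-element subset of $[n]$ would be a non-zero
class in $\tilde H_{t-1}(\Delta;k)$. Given $e>t$, apply Theorem
\ref{main}(b) with $w_e=1$ and $w_j=0$ for $t\le j<e$. Since
$\cd(R,I)\le d-t$, the resulting ideal has $\cd(R,I)=d-e$. \qed

\medskip

\emph{Proof of Theorem \ref{late}.} We use repeatedly that an ideal of $A$
generated by a regular sequence of length $h$ has non-zero local
cohomology in degree $h$ and in no other degree.

(a) Let $A=k[x_1,\dots,x_n]$ and $I_i=(x_i,\ \prod_{j\ne i}x_j)$. If
$|\sigma|\ge2$, then $I_\sigma=(x_i\mid i\in\sigma)$. So the non-zero terms
on the $E_1$ page are $E_1^{0,2}$, of total degree $2$, and the terms
$E_1^{-p,p+1}$ with $1\le p\le n-1$, of total degree $1$. Since $I$ has
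height two, $H^1_I(A)=0$, and no term of total degree $1$ survives. The
only differential that can affect $E^{-p,p+1}$ is $d_p$, which goes to
column $0$. Hence $d_p\ne0$ for $1\le p\le n-1$.

(b) Let $A=k[x_1,\dots,x_n,y]$. For $i\ne j$ let
$m_{ij}=\prod_{l\ne i,j}x_l$, and put
$$I_i=\Bigl(x_i,\ y-\sum_{j<i}m_{ij}\Bigr).$$
A monomial $m_{ab}$ lies in $(x_i,x_j)$ unless $\{a,b\}=\{i,j\}$. Therefore
$$I_i+I_j=(x_i,x_j,y,m_{ij}),\qquad
I_\sigma=(y)+(x_i\mid i\in\sigma)\quad\text{for }|\sigma|\ge3.$$
So every column of the $E_1$ page has exactly one non-zero term. Its total
degree is $3$ in column $1$ and is $2$ in all the other columns. In
particular no non-zero differential enters column $0$. Hence in the columns
$p\ge1$ the spectral sequence coincides with that of $T_{\ge1}$.

Let $\mathfrak a$ be the ideal generated by all the $m_{ab}$. Its zero set
consists of the points at which at least three of the $x_l$ vanish, so it
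has height $3$. The ideals $J_i=(x_i,y)+\mathfrak a$ have height at least
$4$, and $J_\sigma=I_\sigma$ for $|\sigma|\ge2$. So the $J_i$ and the $I_i$
have the same complex $T_{\ge1}$. The sequence \eqref{trunc} for the $J_i$
gives an exact sequence
$$0=H^2_{J_1\cap\dots\cap J_n}(A)\to H^2(T_{\ge1})\to
\bigoplus_iH^3_{J_i}(A)=0.$$
Thus no term in a column $p\ge2$ survives. The only differential that can
affect such a term is $d_{p-1}$, which goes to column $1$. Hence
$d_1,\dots,d_{n-2}$ are non-zero.

Now let $I_1,\dots,I_n$ be any pairwise incomparable primes with regular
quotients. Each $I_i$ is locally generated by a regular sequence, so
$H^q_{I_i}(A)$ has no associated prime other than $I_i$. Every term in a
column $p\ge1$ is supported on $\bigcup_{i\ne j}V(I_i+I_j)$, and this set
contains none of the primes $I_l$. Such a term has no non-zero map to
$E_1^{0,q}$. By induction on $r$, every $d_r$ entering column $0$ is zero.
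In particular $d_{n-1}=0$.

(c) Let $n=2r+2$ and $A=k[x_1,\dots,x_{2r},y]$, so that $\dim A=n-1$. Choose
vectors $p_1,\dots,p_n\in k^{2r}$ such that any $2r$ of them are linearly
independent. For $\tau\subset[n]$ with $|\tau|\le r$ let $P_\tau$ be the
span of $\{p_i\mid i\in\tau\}$. Then
$P_\tau\cap P_{\tau'}=P_{\tau\cap\tau'}$. Let $L_i$ be the union of those
$P_\tau$ for which $i\notin\tau$.

Fix a degree $\delta\ge1$ in which every $L_i$ is cut out by forms. Let
$f_i\in k[x]$ be a general form of degree $\delta$ vanishing on $L_i$. We
claim that $f_1,\dots,f_n$ have no common zero in $\mathbb P^{2r-1}$ over
the algebraic closure of $k$. Vanishing at a point outside all the $P_\tau$
imposes $n$ independent conditions on $(f_1,\dots,f_n)$, and these points
form a set of dimension at most $2r-1<n$. Vanishing at a point that lies in
$P_\tau$ and in no smaller $P_{\tau'}$ imposes $|\tau|$ conditions, and
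these points form a set of dimension $|\tau|-1$. So the tuples with a
common zero lie in a proper closed subset, which proves the claim.

The image of $(f_1,\dots,f_n):\mathbb A^{2r}\to\mathbb A^n$ is a cone of
dimension less than $n$. Choose $(\gamma_1,\dots,\gamma_n)\in k^n$ outside
its closure, with all $\gamma_i\ne0$, and put $I_i=(\gamma_iy-f_i)$. Then
$A/I_i$ is a polynomial ring. At a common zero of all the $I_i$ we have
$y=0$ by the choice of the $\gamma_i$, and then $x=0$ by the claim. So
$I_{[n]}$ is primary to the ideal $\m$ of the origin.

Let $J_i\supset I_i$ be the ideal of $L_i\times\{0\}$. If $|\sigma|\ge n-r$,
then $V(J_\sigma)=P_{[n]\setminus\sigma}\times\{0\}$ is a linear subspace of
codimension $|\sigma|-1$. So in the spectral sequence of the $J_i$, the
columns $p\ge n-1-r$ are concentrated in total degree $0$. It follows that
$d_1,\dots,d_r$ vanish on the term $E_1^{-(n-1),n-1}=H^{n-1}_\m(A)$ of that
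sequence.

The morphism to the spectral sequence of the $I_i$ is the identity on this
term, so $d_1,\dots,d_r$ vanish on it there too. The term is non-zero and
receives no differentials, since it lies in the last column. It cannot
survive, because its total degree is $0$ and $H^0_I(A)=0$. Hence $d_s$ is
non-zero on it for some $s>r$. \qed

\end{document}
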